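\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hcp}{H^{\rm cp}}
\newcommand{\Hpp}{H^{\rm pprec}}
\newcommand{\Hpr}{H^{\rm prec}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ord}[1]{\mathcal O_{#1}}
\newcommand{\apar}{a_\parallel}
\newcommand{\aperp}{a_\perp}

\begin{document}

\title{Co-precessing-frame effective-one-body dynamics for binary black holes
with an exact Kerr limit and the full fourth post-Newtonian spin couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Effective-one-body (EOB) models of precessing binary black holes owe much of
their speed to planar equations of motion in a co-precessing frame. In
\texttt{SEOBNRv5PHM}, and in its generic-orbit successor \texttt{SEOBNRv6EPHM},
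these equations follow from a Hamiltonian that averages the in-plane spins on
circular orbits, while the spins obey separate quasi-circular post-Newtonian
(PN) equations. We show that planar equations require neither approximation.
One substitution in the full precessing-spin \texttt{SEOBNRv5} Hamiltonian gives
a Hamiltonian that is independent of the orbital phase and drives both the orbit
and the spins. In the test-mass limit, we prove that it is exactly canonically
equivalent to Kerr geodesic motion, for every black-hole spin and every bound or
scattering orbit. For any mass ratio, we prove that it is canonically equivalent
to the full Hamiltonian through 4PN order, on bound orbits of any eccentricity.
For aligned spins it equals the existing calibrated Hamiltonian. The Hamiltonian
now in use departs from it at 2PN order on eccentric orbits, where it
overestimates the in-plane spin-spin part of the periastron advance by
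$33$--$50\%$, and at 3.5PN order on circular orbits. We check the new 3.5PN term
against parallel transport in Kerr spacetime. Our results are analytical and
concern the conservative dynamics; we do not compute waveforms or their
unfaithfulness.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave observations of binary black holes (BBHs) have become routine
since the first detection~\cite{GW150914}. Spins that are tilted from the
orbital angular momentum make the orbital plane precess~\cite{Apostolatos}.
Together with eccentricity, this precession records how a binary formed, and
measuring it requires waveform models that are accurate and cheap to evaluate.

Three kinds of model are in use. Phenomenological models combine post-Newtonian
(PN) theory with fits to numerical relativity (NR)~\cite{XPHM}. Surrogates
interpolate NR waveforms where these exist~\cite{NRSur}. Effective-one-body (EOB)
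models deform the motion of a test mass in Kerr spacetime so that it reproduces
the PN dynamics~\cite{BD}. The test-mass limit matters most at large mass ratios
and strong precession, where simulations are scarce and current models are
unreliable~\cite{Mahapatra}.

The \texttt{SEOBNRv4PHM} model integrates a full precessing-spin
Hamiltonian~\cite{Ossokine}, which is expensive. \texttt{TEOBResumS} instead
couples an aligned-spin Hamiltonian to PN spin equations~\cite{Gamba}. With
\texttt{SEOBNRv5PHM}, Ramos-Buades et al.~\cite{v5PHM} kept planar equations but
used the partial-precession Hamiltonian $\Hpp$ of Khalil et al.~\cite{Khalil}.
This retains the in-plane spins, averaged over a circular orbit, through cubic
order. They found that restoring in-plane spin information improves the agreement
with NR. The model has since acquired mode asymmetries~\cite{Estelles} and has
been extended to generic orbits in \texttt{SEOBNRv6EPHM}~\cite{v6EPHM}. Both
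extensions still use $\Hpp$ and quasi-circular PN equations for the spins. For
inclined orbits they therefore lose two properties of the full Hamiltonian
$\Hpr$ of Ref.~\cite{Khalil}: its exact Kerr limit and its 4PN accuracy.

Here we construct a co-precessing Hamiltonian $\Hcp$ that has both properties
and still gives planar equations. Table~\ref{tab} summarizes the improvement.
The main observation is that the spin-spin coupling should be averaged in the
Kerr mass-shell condition, where it does not depend on the radius. In Kerr
spacetime this can be done exactly. At finite mass ratio the same calculation
gives one more term through 4PN order, which comes from the Poisson brackets of
the spins.

\begin{table}[h]
\begin{tabular}{lccc}
\hline\hline
 & $\Hpr$~\cite{Khalil} & $\Hpp$~\cite{v5PHM,v6EPHM} & $\Hcp$\\
\hline
Independent of the orbital phase & no & yes & yes\\
Inclined Kerr geodesics & exact & approximate & exact\\
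First departure from $\Hpr$, eccentric orbits & -- & 2PN & beyond 4PN\\
First departure from $\Hpr$, circular orbits & -- & 3.5PN & beyond 4PN\\
Also generates the spin equations & yes & no & yes\\
\hline\hline
\end{tabular}
\caption{The three Hamiltonians. They coincide for aligned spins.}
\label{tab}
\end{table}

We build on several known ideas. The separability of Kerr geodesics is due to
Carter~\cite{Carter}, and their actions were studied in
Refs.~\cite{Schmidt,HF,Witzany}. Kerachian et al.~\cite{Kerachian} normalized the
polar motion with a truncated Lie series. The lowest-order relation between the
Carter constant and the polar action is familiar from eikonal quasinormal
modes~\cite{Yang}. Removing the orbital phase while keeping the radial motion is
the method of radial intermediaries in satellite theory~\cite{Deprit}. For
comparable masses, Ref.~\cite{Tanay} found a conserved deformation of $L^2$ at
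2PN order, and the orbit-averaged 2PN dynamics is treated in
Refs.~\cite{Racine,Colin1,Colin2}. To our knowledge, no earlier
co-precessing-frame Hamiltonian is exact for inclined Kerr orbits or complete at
4PN order.

In Sec.~\ref{sec:dyn} we define $\Hcp$ and give its equations of motion. In
Sec.~\ref{sec:equiv} we state the two equivalence theorems. In
Sec.~\ref{sec:perf} we compare $\Hcp$ with $\Hpp$ and with parallel transport in
Kerr spacetime, and we conclude in Sec.~\ref{sec:concl}.
Appendices~\ref{app:action}--\ref{app:PN} contain the proofs.

\section*{Notation}

We set $G=c=1$. For masses $m_1\ge m_2$ and spins $\bm S_i$, let
\begin{equation}
M=m_1+m_2,\quad \mu=\frac{m_1m_2}{M},\quad \nu=\frac{\mu}{M},\quad
\delta=\frac{m_1-m_2}{M},\quad \bm a_i=m_i\bm\chi_i=\frac{\bm S_i}{m_i},\quad
\bm a_\pm=\bm a_1\pm\bm a_2 .
\end{equation}
The orbital variables are $\bm r=r\bm n$, $p_r=\bm n\cdot\bm p$ and
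$\bm L=\bm r\times\bm p=L\bm l$, with $\bm\lambda=\bm l\times\bm n$. The
subscript $\perp$ denotes projection orthogonal to $\bm l$. We abbreviate
\begin{equation}
\bm a=\bm a_+,\qquad \apar=\bm l\cdot\bm a,\qquad \aperp^2=a^2-\apar^2,\qquad
\chi_l=\bm l\cdot(\bm\chi_1+\bm\chi_2),\qquad \epsilon=\mu^2-E^2,
\end{equation}
where $E$ is the effective energy. Unless labeled EOB, a Hamiltonian is an
effective one.

We call a function \emph{planar} if it depends only on
$Y=(r,p_r,\bm L,\bm S_1,\bm S_2)$, and so not on the orbital phase. Angle
brackets denote the average over rotations of $\bm n$ about $\bm l$ at fixed $Y$.

PN orders are counted at fixed masses and spins, with $r\sim M/v^2$,
$p\sim\mu v$ and $\epsilon\sim\mu^2v^2$. A term has \emph{order} $j$, that is
$(j/2)$PN, if it is $v^j$ times the Newtonian scale. This scale is $\mu v^2$ for
a Hamiltonian, $L^2$ for a mass-shell function, and $L$ for the generator of a
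canonical transformation. The symbol $\Ord{j}$ stands for terms of order $j$ or
higher, up to logarithms.

\section{Effective-one-body dynamics in the co-precessing frame}\label{sec:dyn}

\subsection{Full precessing-spin Hamiltonian}

The EOB Hamiltonian is $H_{\rm EOB}=M\sqrt{1+2\nu(H/\mu-1)}$. For $H$ we start
from Eq.~(35) of Ref.~\cite{Khalil}, specialized to black holes:
\begin{align}
\Hpr={}&\frac{Mr}{\Lambda}\Big[\bm L\cdot(g_{a_+}\bm a_++g_{a_-}\delta\,\bm a_-)
+{\rm SO}_{\rm calib}+G^{\rm prec}_{a^3}\Big]\nonumber\\
&+\Big[A^{\rm prec}\Big(\mu^2+B_p^{\rm prec}\bm p^2+B_{np}^{\rm prec}p_r^2
+B_{npa}^{\rm Kerr}\frac{(\bm L\cdot\bm a)^2}{r^2}+Q^{\rm prec}\Big)\Big]^{1/2}.
\label{Hprec}
\end{align}
Here $\bm p^2=p_r^2+L^2/r^2$, and
\begin{equation}
z=(\bm n\cdot\bm a)^2,\qquad \Sigma=r^2+z,\qquad \Delta=r^2-2Mr+a^2,\qquad
\Lambda=(r^2+a^2)^2-\Delta(a^2-z).
\end{equation}
The potentials are listed in Sec.~II of that reference. They depend on $\bm n$
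only through the products $Z_{AB}=(\bm n\cdot\bm a_A)(\bm n\cdot\bm a_B)$, with
$A,B=\pm$, so we write $\Hpr=F(Y;Z)$. We use the following properties from
Ref.~\cite{Khalil}.
\begin{enumerate}
\item[(P1)] For $\nu\to0$, where $\bm a_-=\bm a_+$, $F$ is the Kerr Hamiltonian
$F_{\rm K}(Y;z)$. For aligned spins, $F$ is the Hamiltonian of the aligned-spin
model.
\item[(P2)] Terms of first, second, third and fourth degree in the spins begin
at orders 3, 4, 7 and 8, and higher degrees lie beyond order 8. At fixed degree
the order advances in steps of two through order 8. The order-3 term is
$M\bm L\cdot(7\bm a_++\delta\,\bm a_-)/(4r^3)$.
\item[(P3)] For any $\nu$, the nonspinning terms through order 2 and the leading
terms of second and fourth degree are those of $F_{\rm K}$ with spin
$\bm a=\bm a_+$ (see also Ref.~\cite{VS}).
\end{enumerate}
The function $F_{\rm K}$ is the larger root $E$ of the Kerr mass-shell function
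\begin{equation}
C(E;z)=\Delta p_r^2-\frac{[E(r^2+a^2)-\bm L\cdot\bm a]^2}{\Delta}+\mu^2r^2
-2E\,\bm L\cdot\bm a+a^2E^2+L^2+\epsilon z .
\label{C}
\end{equation}
The orbital phase enters only in the last term.

\subsection{Co-precessing Hamiltonian}

We replace $n_in_j$ by $\eta\,(\delta_{ij}-l_il_j)$ everywhere in
Eq.~\eqref{Hprec}. That is, we define $\Hcp(Y)$ as the solution $E$ of
\begin{equation}
\boxed{\;E=F\big(Y;\,Z_{AB}=\eta\;\bm a_{A\perp}\!\cdot\bm a_{B\perp}\big),
\qquad
\eta=\eta_{\rm K}(\alpha,\beta)-\frac{\epsilon\,\chi_l}{8L},\;}
\label{def}
\end{equation}
where
\begin{equation}
\alpha=\frac{\epsilon a^2}{L^2},\qquad \beta=\frac{\epsilon\apar^2}{L^2}.
\end{equation}
The function $\eta_{\rm K}$ is independent of the mass ratio. It is fixed by
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\!d\vartheta\,
\sqrt{1+(\alpha-\beta)\,\eta_{\rm K}-2i\sqrt\beta\cos\vartheta
-\alpha\cos^2\vartheta}=1,
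\label{etaK}
\end{equation}
with the principal square root, and by continuity at $\alpha=\beta$.
Appendix~\ref{app:action} shows that $\eta_{\rm K}$ is real and analytic for
$-1/2<\alpha<1$ at every inclination, and that
\begin{equation}
\eta_{\rm K}=\frac12+\frac{\alpha-5\beta}{32}-\frac{\beta(5\alpha-9\beta)}{64}
+\dots
\label{series}
\end{equation}

The value $\eta=1/2$ would give the plain orbit average of each $Z_{AB}$. The
$\chi_l$ term changes the Hamiltonian at 3.5PN order, and the second term of
Eq.~\eqref{series} changes it at 4PN order. The same $\eta$ multiplies all three
products, which preserves the cancellations among them in the Kerr limit.

For aligned spins $\bm a_{A\perp}=0$, so $\Hcp$ equals the aligned-spin
Hamiltonian identically and the NR calibration carries over. We evaluate the
spin-dependent calibration parameter on $\bm l\cdot\bm a_\pm$. It multiplies a
term of order 9 that is proportional to $\nu$, so it affects neither theorem
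below.

\subsection{Equations of motion}

Since $\Hcp$ is planar, it commutes with $L$, and the triad
$(\bm n,\bm\lambda,\bm l)$ rotates rigidly with angular velocity
$\bm\Omega=\partial\Hcp_{\rm EOB}/\partial\bm L$. We choose the co-precessing
frame with $z$ axis $\bm l$ and no rotation about that axis~\cite{Boyle}. The
azimuth $\phi$ of $\bm n$ in this frame advances at the rate
$\bm l\cdot\bm\Omega$. Hamilton's equations are then
\begin{gather}
\dot r=\frac{\partial\Hcp_{\rm EOB}}{\partial p_r},\qquad
\dot p_r=-\frac{\partial\Hcp_{\rm EOB}}{\partial r}+\mathcal F_r,\qquad
\dot\phi=\frac{\partial\Hcp_{\rm EOB}}{\partial L}\bigg|_{\bm l},\qquad
\dot L=\mathcal F_\phi,\label{eom1}\\
\dot{\bm S}_i=\frac{\partial\Hcp_{\rm EOB}}{\partial\bm S_i}\times\bm S_i,\qquad
\dot{\bm l}=\bm\Omega\times\bm l=-\frac{\dot{\bm S}_1+\dot{\bm S}_2}{L},
\label{eom2}
\end{gather}
where we have added the radiation-reaction forces $\mathcal F_r$ and
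$\mathcal F_\phi$ of the existing models. The last equality follows from
rotational invariance.

Equations~\eqref{eom1} have the form used in Refs.~\cite{v5PHM,v6EPHM}, and
Eqs.~\eqref{eom2} replace their PN-expanded spin equations. The phase $\phi$
appears on no right-hand side. Without radiation reaction, the energy, $L$,
$|\bm S_i|$ and $\bm J=\bm L+\bm S_1+\bm S_2$ are conserved exactly. The
direction $\bm l_N$ needed for the waveform modes follows from
$\langle\bm r\times\dot{\bm r}\rangle=r^2(\dot\phi\,\bm l+\bm\Omega_\perp/2)$.

\section{Equivalence to the full precessing-spin dynamics}\label{sec:equiv}

\subsection{Test-mass limit}

For $\nu\to0$ the $\chi_l$ term, which is proportional to $\mu/M$, drops out.
Let $\theta$ be the angle from the spin axis, $L_z$ the axial angular momentum
and $Q$ the Carter constant. A Kerr geodesic conserves
\begin{equation}
\cK=L^2+\kappa\cos^2\theta=Q+L_z^2,\qquad
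\cL=|L_z|+\frac1{2\pi}\oint p_\theta\,d\theta,\qquad
\text{where }\kappa=\epsilon a^2 .
\end{equation}

\begin{theorem}\label{thm:Kerr}
Let $\nu\to0$ and $0\le a\le M$. Consider the future-directed timelike geodesics
outside the horizon that satisfy
\begin{equation}
\cK>|\kappa|,\qquad -\tfrac12<\kappa/\cL^2<1 .
\label{domain}
\end{equation}
A smooth canonical transformation maps them to solutions of $\Hcp$. It leaves
$r$, $p_r$, $E$ and $L_z$ unchanged, turns $\cL$ into $L$, and shifts $t$ by an
amount that is bounded along each geodesic. Every bound or scattering geodesic
with periastron outside the horizon satisfies Eq.~\eqref{domain}.
\end{theorem}

The proof is in Appendix~\ref{app:Kerr}. It involves no expansion in spin,
inclination, eccentricity or $M/r$. In particular, $\Hcp$ gives the exact three
fundamental frequencies, the exact separatrix and the exact innermost stable
spherical orbit. The conditions~\eqref{domain} are open and involve only
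constants of motion. They therefore also hold, down to the horizon, on plunges
that start close enough to the separatrix.

\subsection{Arbitrary mass ratio}

\begin{theorem}\label{thm:PN}
Fix any $\nu>0$, any spin magnitudes and any $e_{\max}<1$. On bound orbits with
eccentricity $e\le e_{\max}$ and arbitrary spin directions, a near-identity,
rotationally invariant canonical transformation $\mathcal T$ gives
\begin{equation}
\Hpr\circ\mathcal T=\Hcp+\Ord{9}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:PN}. Because $H_{\rm EOB}$ is a function of
$H$, the same transformation relates the EOB Hamiltonians. Thus
Eqs.~\eqref{eom1} and \eqref{eom2} contain all the 4PN information in $\Hpr$, in
a gauge where $L$ is conserved. The statement needs proof because the Kepler
problem is degenerate. Terms that depend on the periastron angle oscillate
slowly, and they could resonate with the spin precession. We show that no such
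resonance occurs at this order.

\section{Performance of the co-precessing Hamiltonian}\label{sec:perf}

\subsection{Comparison against the partial-precession Hamiltonian}

We take $\Hpp$ from Appendix~A of Ref.~\cite{v5PHM}. We set $\bm l_N=\bm l$ in
it, so that it is a function of $Y$.

\emph{Eccentric orbits.} By (P3), the leading spin-spin term of $\Hcp$ is
\begin{equation}
\Hcp_{\rm SS}=\frac1{2\mu r^2}\left[\frac{\aperp^2}{2}
\left(\frac{2\mu^2M}{r}-p_r^2-\frac{L^2}{r^2}\right)+a^2p_r^2
-\apar^2\frac{L^2}{r^2}\right].
\end{equation}
The $p_r^2$ in the round brackets is absent from $\Hpp$, so
\begin{equation}
\Hpp-\Hcp=\frac{\aperp^2p_r^2}{4\mu r^2}+\Ord{6}.
\end{equation}
Consider a Kepler ellipse with semilatus rectum $p_s=L^2/(\mu^2M)$, true anomaly
$f$ and mean motion $\Omega_K=\mu^3M^2/N^3$. Here $N$ is the sum of $L$ and the
radial action, and $e^2=1-L^2/N^2$. With $dt=\mu r^2df/L$, the time averages are
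\begin{equation}
\overline{\Hcp_{\rm SS}}=\frac{\Omega_KL}{4p_s^2}\big(\aperp^2-2\apar^2\big),\qquad
\overline{\Hpp_{\rm SS}}=\frac{\Omega_KL}{4p_s^2}
\Big[\Big(1+\frac{e^2}{2}\Big)\aperp^2-2\apar^2\Big].
\end{equation}
The first is the standard result~\cite{Racine}. Differentiating with respect to
$L$ at fixed $N$ and fixed directions gives the contributions to the periastron
advance in the co-precessing frame:
\begin{equation}
\dot\omega^{\rm cp}_{\rm SS}=-\frac{\Omega_K}{p_s^2}
\Big[\frac34\aperp^2-\frac32\apar^2\Big],\qquad
\dot\omega^{\rm pprec}_{\rm SS}=-\frac{\Omega_K}{p_s^2}
\Big[\Big(1+\frac{e^2}{8}\Big)\aperp^2-\frac32\apar^2\Big].
\label{apsidal}
\end{equation}
The in-plane coefficient of $\Hpp$ is too large by the factor $4/3+e^2/6$. This
error does not vanish as $e\to0$, because the omitted term changes the frequency
of small radial oscillations.

To estimate its size, take small $e$, constant $\aperp$, and the leading-order
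inspiral $d\phi/dv=5/(32\nu v^6)$. The error in the periastron angle accumulated
between $v_0$ and $v_1$ is then
$5\aperp^2(v_0^{-1}-v_1^{-1})/(128\nu M^2)$. For $m_1/m_2=10$,
$\chi_{1\perp}=0.9$, $\chi_2=0$, $v_0=0.15$ and $v_1=0.35$, this is about
$1.2$~rad.

The spin equations improve as well. The leading precession rate of $\bm l$ in
Eq.~\eqref{eom2} is proportional to $M/r^3$. A quasi-circular equation evaluated
on the instantaneous orbital frequency replaces this by
$\dot\phi^2=(M/r^3)(1+e\cos f)$, whose time average is larger by the factor
$1+e^2/2$. Reference~\cite{v6EPHM} names the missing radial terms in its
precession equations as the likely reason why it overpredicts the polar
deflection in weak-field scattering.

\emph{Circular orbits.} At $p_r=0$, $\Hpp$ agrees with $F(Y;\langle Z\rangle)$
through 4PN order and third degree in the spins~\cite{Khalil}. What remains is
the $\chi_l$ term and the terms of fourth degree. To find the latter, set
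$M=\mu=1$ and keep the leading PN order at each even degree:
\begin{align}
F_{\rm K}^2-1&\simeq\frac{L^2-2r}{\Sigma}-\frac{L^2\apar^2}{\Sigma(r^2+a^2)},\\
(\Hpp)^2-1&\simeq-\frac2r+\frac{\aperp^2}{r(r^2+a^2)}
+\frac{L^2}{r^2}\left[1-\frac{\aperp^2}{2r^2}-\frac{\apar^2}{r^2+a^2}\right].
\end{align}
We insert $z=\eta\aperp^2$ in the first line, expand, and use $L^2=r=1/\epsilon$.
At fixed $L$ and spins, with $v=\mu M/L$, the circular-orbit energies differ by
\begin{equation}
\frac{\Hcp-\Hpp}{\mu}=-\frac{\nu\,\aperp^2\chi_l}{16M^2}\,v^9
+\frac{\aperp^2\big(25\aperp^2+44\apar^2\big)}{64M^4}\,v^{10}+\dots
\label{circ}
\end{equation}

\emph{Strong field.} In the test-mass limit, the numerator of the potential
$A^{\rm pprec}$ is $\Delta/r^2+M\aperp^2(r-2M)/r^4$. For $\aperp\neq0$ it is
negative at the horizon, so it vanishes at a larger radius. For $a=M$ and small
inclination this radius is $r\simeq M+\aperp$, whereas stable spherical
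geodesics of small inclination extend down to $r=M$~\cite{vdM}. These orbits are
missing from $\Hpp$. By Theorem~\ref{thm:Kerr}, $\Hcp$ describes them exactly.

\subsection{Comparison against parallel transport in Kerr spacetime}

Neither proof uses the motion of a test spin, so that motion gives an
independent check of the $\chi_l$ term. We set $M=\mu=1$ and $\nu\to0$, and we
take a polar spherical orbit, $\apar=0$. We define $u$ by $L^2=1/[u(1-3u)]$ and
work through $O(a^2)$. We compare the precession frequency $\Omega_s$ of the
small spin $\bm s=\bm a_2$ in the frame that follows the line of nodes.

For parallel transport, $\Omega_s=(\Upsilon_\theta-\Upsilon_\psi)/\Upsilon_t$.
Here $\psi$ is Marck's angle~\cite{Marck}, and the $\Upsilon$ are mean rates in
Mino time. Averaging Eqs.~(11) and (55) of Ref.~\cite{vdM} gives
\begin{equation}
\Upsilon_\theta=L,\qquad
\Upsilon_\psi=E\sqrt K\left[\frac{r^2+a^2}{K+r^2}-\frac{a^2}{2K}\right],\qquad
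\Upsilon_t=E\left[\frac{(r^2+a^2)^2}{\Delta}-\frac{a^2}{2}\right],
\end{equation}
where $K=L^2+a^2(1+E^2)/2$. With $x=1/r$, the radial potential is
\begin{equation}
E^2=(1-2x)(1+L^2x^2)+a^2\big[x^3+2x^4+L^2(-\tfrac12x^4+2x^5+2x^6)\big].
\end{equation}
Its minimum lies at $x=u-a^2u^3/2+\dots$. At leading order, $\ln E$ shifts by
$a^2u^3/4$ and $\ln\Upsilon_t$ by $3a^2u^2/2$. We also find
$\Upsilon_\psi/L=\sqrt{1-3u}+a^2(-3u^2/4+39u^3/8+\dots)$. Hence
\begin{equation}
\Omega_s=u^{3/2}\big(1-\sqrt{1-3u}\big)
+a^2u^{7/2}\Big(\frac34-\frac{57}{8}u+\dots\Big).
\label{Marck}
\end{equation}

In the EOB dynamics we put $\bm a_\pm=\bm a_1\pm\bm s$. The part of the
circular-orbit Hamiltonian linear in $\bm s$ is
$\Omega^s_\parallel\,\bm l\cdot\bm s+\Omega^s_\perp\,\hat{\bm a}_1\cdot\bm s$,
and the nodes advance at the rate $\Omega_{\rm node}=2au^3$. At the orders
needed, the potentials can be read from Appendix~A of Ref.~\cite{v5PHM}. The
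coefficient of $\bm a_1\cdot\bm s$ is $2u^3+21u^4/8$ in $A$ and $-u^2-9u^3/8$ in
$B_p$. We obtain
\begin{align}
\Omega^s_\perp&=a\Big(\frac12u^3+\frac32u^4+\dots\Big),\\
\Omega^s_\parallel&=u^{5/2}\Big(\frac32+\frac98u+\dots\Big)
+a^2u^{9/2}\Big(-\frac32-\frac54-\frac94-\frac1{16}\Big)+\dots
\end{align}
The four numbers in the last bracket come from the denominator of the spin-orbit
term, from $\langle G^{\rm pprec}_{a^3}\rangle$, from the shift of the radius,
and from the $\chi_l$ term. They sum to $-81/16$. The $a^2$ part of
$\Omega_s=[(\Omega^s_\parallel)^2+(\Omega^s_\perp-\Omega_{\rm node})^2]^{1/2}$
is therefore
\begin{equation}
a^2u^{7/2}\Big[\frac34-\Big(\frac{33}{16}+\frac{81}{16}\Big)u+\dots\Big]
=a^2u^{7/2}\Big(\frac34-\frac{57}{8}u+\dots\Big).
\end{equation}
This agrees with Eq.~\eqref{Marck}. Without the $\chi_l$ term, the coefficient
$57/8$ would be $113/16$.

\subsection{Computational aspects}

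Equation~\eqref{def} is implicit only through $\epsilon$. Write $F_\eta$ for the
derivative of its right-hand side with respect to $\eta$, and similarly for the
other partial derivatives. Then
\begin{equation}
\frac{\partial\Hcp}{\partial Y}=\frac{F_Y+F_\eta\,\eta_Y}{1-F_\eta\,\eta_E}.
\end{equation}
Since $F_\eta\sim\mu v^6$ and $\eta_E\sim v/M$, we have $F_\eta\eta_E=O(v^7)$.
The solution is therefore locally unique in the PN regime, and each fixed-point
iteration gains seven orders.

A fully explicit Hamiltonian results from evaluating $F$ once at $\eta=1/2$ and
using that energy in $\eta$. It differs from $\Hcp$ at order 14, so it still
satisfies Theorem~\ref{thm:PN}. Theorem~\ref{thm:Kerr} requires the converged
solution. The expansion parameter in Eq.~\eqref{series} is small even in the
strong field: bound Kerr orbits with periastron $r_p\ge3M$ have $\alpha\le1/13$,
by Eq.~\eqref{alphabound}.

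\section{Conclusions}\label{sec:concl}

We have constructed a co-precessing-frame EOB Hamiltonian, Eq.~\eqref{def}, that
is exact for inclined Kerr geodesics and equivalent to the full precessing-spin
Hamiltonian through 4PN order. It generates the planar orbital equations and the
spin equations together, and it leaves the aligned-spin calibration unchanged.
It corrects the conservative dynamics of \texttt{SEOBNRv5PHM} from 3.5PN order,
Eq.~\eqref{circ}, and the Hamiltonian of \texttt{SEOBNRv6EPHM} from 2PN order,
Eq.~\eqref{apsidal}.

We have not implemented the model, so we make no claim about its unfaithfulness
against NR or its run time. The radiation-reaction force, the waveform modes and
the merger-ringdown model are unchanged, and their errors remain.
Theorem~\ref{thm:PN} is an asymptotic statement about bound orbits. At finite
mass ratio we have proved that Eq.~\eqref{def} is solvable only in the PN
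regime, although the explicit version needs no root finding. The next steps are
to compare with eccentric and large-mass-ratio NR waveforms, and to express the
in-plane spin terms of the fluxes and modes in the new variables.

\appendix

\section{Polar action of Kerr geodesics}\label{app:action}

The polar motion obeys $p_\theta^2=\cK-\kappa\cos^2\theta-L_z^2/\sin^2\theta$.
Suppose that $\cK>|\kappa|$. Then $Q\ge0$. Indeed,
$Q=p_\theta^2+\cos^2\theta\,(\kappa+L_z^2/\sin^2\theta)$, so $Q<0$ would require
$\kappa<0$ and $\cK<L_z^2<|\kappa|$. The variable $x=\cos\theta$ therefore
oscillates between $\pm x_0$, with $x_0\le1$.

\begin{lemma}\label{lem}
For $\cK>|\kappa|$ we have $\cL=\Phi(\cK,L_z,\kappa)$, where
\begin{equation}
\Phi=\frac1{2\pi}\int_0^{2\pi}\!d\vartheta\,
\sqrt{\cK-2i\sqrt\kappa\,L_z\cos\vartheta-\kappa\cos^2\vartheta}
=\sum_{j\ge0}P_{2j}(0)\,\kappa^j\cK^{\frac12-j}\,
C^{(-1/2)}_{2j}\Big(\frac{L_z}{\sqrt\cK}\Big),
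\label{Phi}
\end{equation}
and $P_n$ and $C_n^{(-1/2)}$ are Legendre and Gegenbauer polynomials. The
function $\Phi$ is analytic, $\Phi_\cK>0$, and $\cL^2$ lies between $\cK$ and
$\cK-\kappa x_0^2$.
\end{lemma}

\begin{proof}
The two forms of $\Phi$ agree because
$\sqrt{1-2y\tau+\tau^2}=\sum_nC_n^{(-1/2)}(y)\tau^n$ for $|\tau|<1$ and
$|y|\le1$, and because the mean of $(i\cos\vartheta)^{2j}$ is $P_{2j}(0)$. The
radicand does not vanish, so $\Phi$ is analytic.

Next we factor
\begin{equation}
p_\theta^2\sin^2\theta=Q-(\cK+\kappa)x^2+\kappa x^4=(x_0^2-x^2)(b-\kappa x^2),
\end{equation}
with $b+\kappa x_0^2=\cK+\kappa$ and $bx_0^2=Q$. Setting $x=x_0\sin\vartheta$
gives
\begin{equation}
2\frac{\partial\cL}{\partial\cK}=\frac1{2\pi}\int_0^{2\pi}
\frac{d\vartheta}{\sqrt{b-\kappa x_0^2\sin^2\vartheta}}
=\frac1{{\rm agm}\big(\sqrt b,\sqrt{b-\kappa x_0^2}\big)}>0,
\end{equation}
where agm is the arithmetic-geometric mean.

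Take $\kappa>0$. The two arguments are the arithmetic and geometric means of
$d_\pm=\sqrt b\pm\sqrt\kappa\,x_0$, and $d_\pm^2=\cK+\kappa\pm2\sqrt{\kappa Q}$.
The right-hand side thus equals $1/{\rm agm}(d_+,d_-)$. By Gauss's formula, this
is the mean inverse distance to a ring of radius $\sqrt\kappa$ from a point at
cylindrical radius $\sqrt Q$ and height $L_z$. Its multipole expansion is
\begin{equation}
2\frac{\partial\cL}{\partial\cK}=\sum_{j\ge0}P_{2j}(0)\,
P_{2j}\Big(\frac{L_z}{\sqrt\cK}\Big)\,\kappa^j\cK^{-j-\frac12}=2\Phi_\cK .
\end{equation}
Both $\cL$ and $\Phi$ equal $|L_z|$ at $\cK=L_z^2$, so $\cL=\Phi$ when
$0<\kappa<L_z^2$. Both are analytic on each of the connected regions
$\{\cK>|\kappa|,\ 0<\pm L_z<\sqrt\cK\}$. They therefore agree there, and by
continuity also at $L_z=0$ and $L_z^2=\cK$.

For the last claim, note that $p_\theta^2=\cK_0-L_z^2/\sin^2\theta$ gives
$\cL^2=\cK_0$. On $|x|\le x_0$, the actual $p_\theta^2$ lies between these
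expressions with $\cK_0=\cK$ and $\cK_0=\cK-\kappa x_0^2$. The second has the
same turning points $\pm x_0$. Comparing the action integrals gives the claim.
\end{proof}

Now fix $L$ and $|L_z|\le L$, with $-1/2<\kappa/L^2<1$. Every $\cK$ between
$L^2$ and $L^2+\kappa$ exceeds $|\kappa|$. By Lemma~\ref{lem} and the
intermediate value theorem, $\Phi=L$ has a solution $\cK\ge L_z^2$ in this
interval. It is unique and analytic because $\Phi_\cK>0$.

The integral in Eq.~\eqref{Phi} is even in $\sqrt\kappa L_z$, so $\cK/L^2$ is an
analytic function of $\alpha$ and $\beta$. It equals one for $\alpha=\beta$,
where the radicand is a perfect square. Hence
\begin{equation}
\cK=L^2\big[1+(\alpha-\beta)\eta_{\rm K}\big]=L^2+\epsilon\,\aperp^2\eta_{\rm K}
\label{Keta}
\end{equation}
with $\eta_{\rm K}$ analytic, which is Eq.~\eqref{etaK}. With
$\rho=\sqrt\cK/L$, the series~\eqref{Phi} reads
\begin{equation}
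1=\rho-\frac14\Big(\frac\alpha\rho-\frac\beta{\rho^3}\Big)
-\frac3{64}\Big(\frac{\alpha^2}{\rho^3}-\frac{6\alpha\beta}{\rho^5}
+\frac{5\beta^2}{\rho^7}\Big)
-\frac5{256}\Big(\frac{\alpha^3}{\rho^5}-\frac{15\alpha^2\beta}{\rho^7}
+\frac{35\alpha\beta^2}{\rho^9}-\frac{21\beta^3}{\rho^{11}}\Big)-\dots
\end{equation}
Inverting it gives Eq.~\eqref{series}.

\section{Exact reduction in the test-mass limit}\label{app:Kerr}

Here we prove Theorem~\ref{thm:Kerr}. We work in the extended phase space, where
$(t,-E)$ is a canonical pair. Geodesics are the characteristics of the
hypersurface $C(E;z)=0$.

\emph{The transformation.} We use Moser's deformation method~\cite{Moser}, which
also covers polar and equatorial orbits. For $0\le\sigma\le1$, define
\begin{equation}
\cL_\sigma=\Phi(L^2+\sigma\epsilon z,\,L_z,\,\sigma\kappa),
\end{equation}
so that $\cL_0=L$ and $\cL_1=\cL$. At fixed $E$, this is a smooth function of
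$(\bm n,\bm L)$. By Appendix~\ref{app:action}, its level sets with
$-1/2<\kappa/\cL_\sigma^2<1$ are compact and lie in the domain of $\Phi$ for all
$\sigma$. On the dense set of regular tori $\cL_\sigma$ is an action variable.
Its flow $\Gamma_s$ is thus $2\pi$-periodic there, and by continuity everywhere.

Differentiating the action integral gives
$\Phi_\kappa=-\Phi_\cK\,z_{\rm av}/a^2$, where $z_{\rm av}$ is the mean of $z$
along $\Gamma_s$. Therefore
$\partial_\sigma\cL_\sigma=\epsilon\,\Phi_\cK(z-z_{\rm av})$ has zero mean along
$\Gamma_s$. Integration by parts then shows that
\begin{equation}
W_\sigma=\frac1{2\pi}\int_0^{2\pi}s\,(\partial_\sigma\cL_\sigma)\circ\Gamma_s\,ds
\qquad\text{satisfies}\qquad
\{W_\sigma,\cL_\sigma\}=\partial_\sigma\cL_\sigma .
\end{equation}
Let $\Psi_\sigma$ be the flow generated by $W_\sigma$. Then
$d(\cL_\sigma\circ\Psi_\sigma)/d\sigma=0$. The flow stays on compact level sets,
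so it exists up to $\sigma=1$, and $\cL\circ\Psi_1=L$.

The generator is axisymmetric and independent of $r$, $p_r$ and $t$. It
therefore preserves $L_z$, $r$, $p_r$ and $E$. It shifts $t$ by
$-\int\partial_EW_\sigma\,d\sigma$, which is bounded on each level set. From
Eqs.~\eqref{C} and \eqref{Keta},
\begin{equation}
C(E;z)\circ\Psi_1=C(E;\zeta),\qquad \zeta=\eta_{\rm K}\aperp^2 .
\end{equation}

\emph{The branch.} Outside the horizon,
$-\partial_EC(E;z)=2\mu\Sigma\,dt/d\tau>0$ for future-directed motion. Fix $r$,
$p_r$ and the constants of motion. The polar torus is connected and lies on the
mass shell, so this inequality holds for every $z\in[0,a^2x_0^2]$.

By Lemma~\ref{lem}, $\zeta$ lies in this interval. Hence $E$ is the larger root
of $C(\,\cdot\,;\zeta)$, that is $E=F_{\rm K}(Y;\zeta)$. By (P1), this is
Eq.~\eqref{def}. Moreover
$\partial(\epsilon\zeta)/\partial\epsilon=\partial\cK/\partial\epsilon=z_{\rm av}$,
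so the total $E$ derivative of $C(E;\zeta)$ equals
$\partial_EC(E;z_{\rm av})<0$. The root is thus simple, and the transformed mass
shell is locally the graph $E=\Hcp(Y)$. A canonical transformation maps
characteristics to characteristics, which proves the equivalence.

\emph{The domain.} Let $r_+\ge M\ge a$ be the horizon radius, and let
$K=Q+(L_z-aE)^2$. This constant is non-negative, since it equals
$p_\theta^2+(L_z/\sin\theta-aE\sin\theta)^2+\mu^2z$. The radial potential is
\begin{equation}
R(r)=\Delta^2p_r^2=-\epsilon r^4+2M\mu^2r^3-(\cK+\kappa)r^2+2MKr-a^2Q,
\qquad R(r_+)\ge0 .
\end{equation}
The case $\kappa=0$ is trivial.

A bound orbit has $\epsilon>0$ and $Q\ge0$. If its periastron is $r_p>r_+$, then
$R$ has two roots in $r\ge r_p$ and a third in $r\ge r_+$, counted with
multiplicity. The fourth root is non-negative, because the product of the roots
is $a^2Q/\epsilon$. The sum of their pairwise products is therefore
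\begin{equation}
(\cK+\kappa)/\epsilon\ge r_p^2+2r_pr_+>3a^2 .
\end{equation}
Thus $\cK>2\kappa$. Lemma~\ref{lem} gives $\cL^2\ge\cK-\kappa$, and so
\begin{equation}
0\le\frac{\kappa}{\cL^2}\le\frac{a^2}{r_p^2+2r_pr_+-2a^2}<1 .
\label{alphabound}
\end{equation}

A scattering orbit has $\epsilon<0$. If $Q<0$, then $\cK<|\kappa|$, so no
coefficient of $R$ is negative and there is no turning point. Hence $K\ge Q\ge0$
and $2MKr_p\ge a^2Q$. The condition $R(r_p)=0$ now gives
$(\cK-|\kappa|)r_p^2>|\epsilon|r_p^4\ge|\kappa|r_p^2$. It follows that
$\cL^2\ge\cK>2|\kappa|$, and Eq.~\eqref{domain} holds. \qed

\section{Reduction through 4PN order}\label{app:PN}

Here we prove Theorem~\ref{thm:PN}. A generator $W$ acts by
$f\mapsto f+\{f,W\}+\frac12\{\{f,W\},W\}+\dots$. We use two rules.

First, the bracket of a term of order $i$ with a generator of order $j$ has an
orbital part of order $i+j$ and a spin part of order $i+j-1$. The difference
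arises because $L\sim\mu M/v$ while the spins do not scale with $v$. The orbital
part adds the spin degrees, and the spin part lowers their sum by one.

Second, the flow of $L$ rotates $\bm n$ about $\bm l$ at fixed $Y$. Hence
$\langle\{f,W\}\rangle=0$ whenever $f$ is planar and $\langle W\rangle=0$.

We call a function \emph{oscillating} if it is rotationally invariant, has zero
average and is $\Ord{6}$, and if its term of order $j\le8$ is a polynomial of
degree at most $j-4$ in the spins. By (P2), the planar terms of order $i\ge2$
that occur below have degree at most $i-2$.

\subsection{Removal of the leading spin-spin oscillation}

Let $\delta F=F-F_{\rm K}$. By (P2) and (P3), $\delta F=\Ord{3}$ and its
$Z$-dependent part is $\Ord{6}$. Through order 8 it has degree at most three in
the spins, so it is affine in $Z$. The hypersurface $E=\Hpr$ is a branch of the
zero set of $\cC(Z)=C(E-\delta F;Z_{++})$.

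Write $a_n=\bm a\cdot\bm n$, $a_\lambda=\bm a\cdot\bm\lambda$ and
$\tilde z=z-\langle z\rangle=(a_n^2-a_\lambda^2)/2$. Expanding in
$Z-\langle Z\rangle$ gives
\begin{equation}
\cC(Z)=\cC(\langle Z\rangle)+\epsilon\tilde z+U+\Ord{9},
\label{split}
\end{equation}
where $U$ is oscillating and $\epsilon\tilde z$ has order 4. The planar part is
\begin{equation}
\cC(\langle Z\rangle)=\cC_0+\cC_2+\cC_3+\dots,\qquad
\cC_0=r^2p_r^2+L^2+\epsilon r^2-2M\mu^2r,
\end{equation}
where subscripts denote orders and $\cC_2$ is independent of the spins.

Since $\{a_n,L\}=a_\lambda$ and $\{a_\lambda,L\}=-a_n$, the order-4 generator
\begin{equation}
W=-\frac{\epsilon\,a_na_\lambda}{4L}
\end{equation}
satisfies $\{\cC_0,W\}=-\epsilon\tilde z$. By the two rules,
$\{\cC_2+\cC_3+\dots,W\}$ is oscillating. A further bracket of an oscillating
function with $W$ is $\Ord{9}$. The transformed mass-shell function is therefore
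\begin{equation}
\cC(\langle Z\rangle)+\tfrac12\big\langle\{\epsilon\tilde z,W\}\big\rangle
+U'+\Ord{9},
\label{after}
\end{equation}
with $U'$ oscillating.

To evaluate the second term we need $\{a_n,a_\lambda\}$. The spin brackets are
$\{a_i,a_j\}=\varepsilon_{ijk}(\bm\chi_1+\bm\chi_2)_k$, so its spin part is
$\chi_l$. For the orbital part, we write
$a_\lambda=\bm L\cdot(\bm n\times\bm a)/L$ and use
$\{n_i,L_j\}=\varepsilon_{ijk}n_k$. This gives
$(a^2-a_n^2)/L-a_\lambda^2/L=\apar^2/L$. Hence
\begin{equation}
\{\tilde z,a_na_\lambda\}=\aperp^2\{a_n,a_\lambda\}
=\aperp^2\Big(\chi_l+\frac{\apar^2}{L}\Big),\qquad
\{\tilde z,L\}=2a_na_\lambda .
\end{equation}
With $\langle a_n^2a_\lambda^2\rangle=\aperp^4/8$, we find
\begin{equation}
\tfrac12\big\langle\{\epsilon\tilde z,W\}\big\rangle
=-\frac{\epsilon^2}{8}\left[\frac{\aperp^2}{L}\Big(\chi_l+\frac{\apar^2}{L}\Big)
-\frac{\aperp^4}{4L^2}\right]
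=\epsilon\,\aperp^2\left[\frac{\alpha-5\beta}{32}-\frac{\epsilon\chi_l}{8L}\right].
\label{second}
\end{equation}
The term $(\alpha-5\beta)/32$ agrees with Eq.~\eqref{series}, which was derived
independently. Through order 8, Eq.~\eqref{second} equals
$\epsilon\aperp^2(\eta-1/2)$.

Now $\eta-1/2=O(v^3)$, and the dependence of $\cC$ on $Z$ other than
$\epsilon z$ is $\Ord{6}$. The first two terms of Eq.~\eqref{after} therefore
equal $\cC(\eta\,\bm a_{A\perp}\cdot\bm a_{B\perp})+\Ord{9}$. This is the
mass-shell function of $\Hcp$, and its $E$ derivative is planar. Solving for $E$
gives
\begin{equation}
E=\Hcp+V+\Ord{9},\qquad V\text{ oscillating}.
\label{HV}
\end{equation}
The transformation preserves $E$ and commutes with time translations. We
identify each point of the ordinary phase space with the trajectory through it
at $t=0$. The transformation then becomes a canonical map of that space, and it
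takes $\Hpr$ to the right-hand side of Eq.~\eqref{HV}.

\subsection{Removal of the remaining oscillations}

We expand $\Hcp=\mu+H_0+H_2+H_3+\dots$, with $H_0=-\mu^3M^2/(2N^2)$. An overbar
denotes the average over the Kepler flow. It commutes with
$\langle\,\cdot\,\rangle$, because $N$ commutes with $L$. By (P2) and (P3),
\begin{equation}
\overline{H_2}=\frac{15\mu^5M^4}{8N^4}-\frac{3\mu^5M^4}{N^3L},\qquad
\overline{H_3}=\frac{\mu^6M^4}{4N^3L^3}\,\bm L\cdot(7\bm a_++\delta\,\bm a_-).
\end{equation}
Measure rates in units of $\Omega_K(\mu M/L)^2$. Then $\overline{H_2}$ advances
the periastron at the rate 3, and $\overline{H_3}$ rotates the spins about
$\bm l$ at the rates
\begin{equation}
\omega_1=\frac{m_2}{M}\Big(2-\frac{m_2}{2M}\Big),\qquad
\omega_2=\frac{m_1}{M}\Big(2-\frac{m_1}{2M}\Big),\qquad 0<\omega_i<\tfrac32 .
\end{equation}

We remove the terms $V_j$ of orders $j=6,7,8$ in turn. First we seek a generator
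$W'$ of order $j-2$, invariant under the Kepler flow, such that
\begin{equation}
\{\overline{H_2},W'\}+\{\overline{H_3},W'\}_{\rm spin}=-\overline{V_j}.
\label{homol}
\end{equation}
We decompose $\overline{V_j}$ into harmonics $(k_1,k_2)$ under rotations of
$\bm S_1$ and $\bm S_2$ about $\bm l$. Its degree is at most four, so
$|k_1|+|k_2|\le4$. By rotational invariance, the harmonic number under the flow
of $L$ is $-(k_1+k_2)$. This is nonzero, because $\langle V_j\rangle=0$. On each
harmonic, the operator in Eq.~\eqref{homol} is multiplication by a nonzero
factor times
\begin{equation}
k_1(3-\omega_1)+k_2(3-\omega_2).
\end{equation}
This cannot vanish if $k_1k_2\ge0$. If $k_1k_2<0$, then $\{|k_1|,|k_2|\}$ is
$\{1,2\}$ or $\{1,3\}$. The ratio $(3-\omega_1)/(3-\omega_2)$ lies strictly
between $1/2$ and $2$, so it cannot vanish in this case either.
Equation~\eqref{homol} therefore has a solution with zero average and the same
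degree as $V_j$.

After this transformation, the order-$j$ term has zero Kepler average. We remove
it with a generator $W''$ of order $j$, obtained by integrating it along the
Kepler flow. Both generators are built from averages and integrals over smooth
circle actions, so they are regular at $e=0$.

By the two rules, the other brackets of $W'$ and $W''$ with $\Hcp$ are
oscillating and of higher order. They are absorbed into the later $V_j$. A
nonzero average can arise only from the bracket of an oscillating function with
a generator. The generators have order at least 4, so any such bracket has order
at least $6+4-1=9$. After the step $j=8$, the Hamiltonian is $\Hcp+\Ord{9}$.
Only finitely many transformations have been used, and each is smooth for
$e\le e_{\max}$, so the remainder is uniform there. \qed

\end{document}
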